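\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\begin{center}
{\bf GLOBAL BIRKHOFF COORDINATES FOR THE PERIODIC OSTROVSKY--WHITHAM (HUNTER--SAXTON) DYNAMICAL SYSTEM AND ITS REGULARIZATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\bf Abstract}
\medskip

The periodic Ostrovsky--Whitham type model of a medium with spatial memory, which coincides with the Hunter--Saxton equation, is shown to admit global action--angle variables on its whole finite energy phase space. They define a homeomorphism onto a weighted $\ell^2$ space, in which the conservative flow rotates each coordinate uniformly. No sign, smallness or smoothness condition is imposed. The Hamiltonian and the frequencies are expressed through the actions in closed form, the hierarchy of conservation laws is proved to be complete, and invariant reductions of every even dimension are obtained. The same results hold for the two-component regularization of the model.

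\section{Introduction}

Waves in a one-dimensional medium with a nonlocal response are often modeled by Whitham's equation \cite{Wh}
\begin{equation}
u_t=2uu_x+\int_{\R}\mathcal K(x,x')u_{x'}\,dx'. \label{1.1}
\end{equation}
For the memory kernel equal to $-u_{x'}$ when $x'<x$ and to zero otherwise, it becomes
\begin{equation}
u_t=2uu_x-\partial^{-1}u_x^2. \label{1.2}
\end{equation}
Bogoliubov, Prykarpatsky, Gucwa and Golenia \cite{BPGG} studied (\ref{1.2}) on periodic functions. They gave a bi-Hamiltonian structure with infinitely many commuting invariants, integrated reductions of dimensions two and four, and proposed a two-component regularization.

Equation (\ref{1.2}) is the Hunter--Saxton equation \cite{HS,Sa}. Its regularization is the Gurevich--Zybin, or two-component Hunter--Saxton, system \cite{Pa,PP}. Hunter and Zheng \cite{HZ} found the Lax pair and, in a non-periodic setting, action--angle variables. Piecewise linear solutions were integrated in \cite{BSS} and algebro-geometric ones in \cite{HFZ}. Bressan and Constantin \cite{BC} remarked that complete integrability had been established only for the piecewise linear reductions. Individual periodic trajectories are known explicitly, as great circles on a sphere \cite{Le,Wu}. These results do not say which values the invariants take, what their common level sets are, or how those sets fit together.

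For the Korteweg--de Vries and Benjamin--Ono equations such questions are answered by global Birkhoff coordinates \cite{KP,GK}. To our knowledge no such coordinates were known for (\ref{1.2}). The weight $u_{xx}$ of its spectral problem always changes sign, the eigenvalues have no common asymptotics, and a spectral gap may be a half-line. The closest results concern the Camassa--Holm equation: the periodic theory for regular weights \cite{CM}, the inverse problem for periodic multi-peakons \cite{EK}, and the direct Floquet theory at finite energy \cite{EKN}. The general Abel map for canonical systems \cite{BLY} requires Widom type conditions on the spectrum.

We construct coordinates $z_n\in\C$, $n\in\mathbb Z\setminus\{0\}$, which identify the finite energy phase space of (\ref{1.2}) with the Hilbert space
\[
\mathfrak h:=\Big\{z:\ \|z\|^2:=\sum_{n\ne0}|n||z_n|^2<\infty\Big\}.
\]
The energy, the Hamiltonian and the flow become
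\[
E=\|z\|^2,\qquad H=\|z\|\sum_{n\neq0}\sgn(n)|z_n|^2,\qquad
\dot z_n=i\Big(2\sqrt E\,\sgn n+\frac{|n|H}{E}\Big)z_n .
\]
The full statement, which covers the regularized system too, is Theorem \ref{T5.2}.

The form of the actions and angles follows the classical scheme of \cite{FM,DMN,MT,KP}, and our identities for the quasimomentum are of the kind used in \cite{KK}. Approximating conservative solutions by two-component solutions with positive density is an idea used for the Camassa--Holm equation in \cite{GHR}. The main new tool is Lemma \ref{L3.2}, an integral estimate over the gaps which takes the place of eigenvalue asymptotics. It controls both the Abel map and its inverse.

\section{Hamiltonian analysis}

Let $\T=\R/2\pi\mathbb Z$. We write $\av\cdot$ for the mean of a function or a measure over $\T$, and $\partial^{-1}f$ for the zero mean primitive of $f-\av f$. The subtraction is needed in (\ref{1.2}), because $u_x^2$ has no periodic primitive unless $u$ is constant. With this convention (\ref{1.2}) is the Hamiltonian flow $u_t=-\partial^{-1}\operatorname{grad}\av{uu_x^2}$ of \cite{BPGG} on the space $M$ of smooth functions with zero mean. Its solutions break in finite time, so $M$ has to be enlarged.

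A \emph{state} is a pair $s=(u,\nu)$, where $u\in H^1(\T;\R)$, $\av u=0$, and $\nu\ge u_x^2dx$ is a finite measure on $\T$. We write the absolutely continuous part of $\nu$ as $(u_x^2+\rho^2)dx$ with $\rho\ge0$, and put
\begin{equation}
E:=\av\nu,\qquad H:=\av{u\nu},\qquad \tau:=\av\rho,\qquad v:=\partial^{-1}\nu. \label{2.1}
\end{equation}
States converge \emph{weakly} if $u_j\to u$ uniformly and $\nu_j\to\nu$ weakly as measures. The functionals $E$ and $H$ are weakly continuous. The sets $\{E\le\mathrm{const}\}$ are weakly sequentially compact, since the inequality $\nu\ge u_x^2dx$ survives weak limits.

Let $\M$ be the set of all states, where $s_j\to s$ means weak convergence together with $\tau_j\to\tau$. The subspace $\M_0:=\{\tau=0\}$ is the usual phase space of conservative solutions of (\ref{1.2}). It contains $M$, by $\nu=u_x^2dx$, and induces the $H^1$ topology on $M$.

A state is \emph{smooth} if $u,\rho$ are smooth and $\nu=e\,dx$ with $e=u_x^2+\rho^2$. Mollifying a state and adding a small constant to $\nu$ shows that smooth states are weakly dense. On smooth states with fixed $\tau$ we use the symplectic form and Hamiltonian fields
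\begin{equation}
\Omega(\delta,\delta')=\av{\delta u_x\,\delta'u+\delta\rho\,\partial^{-1}\delta'\rho},\qquad
X_F=\Big(-\partial^{-1}\frac{\delta F}{\delta u},\ \partial\frac{\delta F}{\delta\rho}\Big), \label{2.2}
\end{equation}
so that $dF=\Omega(\cdot,X_F)$. The field $X_H$ gives $u_t=2uu_x-v$, $\rho_t=2(u\rho)_x$, that is,
\begin{equation}
u_t=2uu_x-v,\qquad v_t=2uv_x+4Eu-2H. \label{2.3}
\end{equation}
This is the periodic form of the regularization in \cite{BPGG}; the last two terms come from subtracting the means. For $\rho=0$ it reduces to (\ref{1.2}).

The characteristics of (\ref{2.3}) satisfy the linear system
\begin{equation}
\dot x=-2u,\qquad \dot u=-v,\qquad \dot v=4Eu-2H. \label{2.4}
\end{equation}
Let $\Gamma(s)\subset\R^3$ be the graph of $(u,v)$, with the jumps of $v$ filled by segments. A family of states is the \emph{conservative solution} if its graphs are transported by (\ref{2.4}). It agrees with the classical solution as long as the latter exists.

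\section{Spectral analysis}

\textbf{The monodromy matrix.} Along $\Gamma(s)$ consider the system
\begin{equation}
dY=\frac\lambda2\begin{pmatrix}du&dx\\-d\nu&-du\end{pmatrix}Y. \label{3.1}
\end{equation}
For a smooth state it reads $Y_x=\frac\lambda2AY$ with
$A=\left(\begin{smallmatrix}u_x&1\\-e&-u_x\end{smallmatrix}\right)$, which is equivalent to the spectral problem of \cite{Pa,PP}. In the parameter $\ell$ defined by $d\ell=dx+d\nu$, it is a canonical system
\[
\frac{dY}{d\ell}=\frac\lambda2J\mathcal HY,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathcal H\,d\ell=\begin{pmatrix}d\nu&du\\du&dx\end{pmatrix},
\]
with $\mathcal H\ge0$ and $\tr\mathcal H=1$. We use three classical results.

\smallskip
(A) (de Branges \cite{dB,Ro}.) Such an $\mathcal H$ on a finite interval is determined almost everywhere by the transfer matrix over that interval.

(B) (Krein and de Branges \cite{dB,Ro}.) Each entry $F\not\equiv0$ of the transfer matrix satisfies $\eta^{-1}\log|F(i\eta)|\to\frac12\int\sqrt{\det\mathcal H}\,d\ell$ as $\eta\to+\infty$.

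(C) (Marchenko and Ostrovskii \cite{MO,EY}.) A nonconstant real entire function which takes the values $\pm1$ only on $\R$ has the form $\cos\pi\theta$. Here $\theta$ maps $\C_+$ conformally onto a comb
\[
\{n_-<\re\theta<n_+,\ \im\theta>0\}\setminus\bigcup_{n_-<n<n_+}[n,n+ih_n],\qquad 0\le h_n<\infty,
\]
with $n_\pm$ integer or infinite, and $\theta(\infty)=\infty$. The map $\theta$ is continuous up to $\R$, has $\re\theta'>0$, and is determined by the comb up to an increasing affine change of $\lambda$.
\smallskip

Let $T(x,\lambda)$ be the transfer matrix over one period of $\Gamma(s)$, starting above $x$, and let $\Delta:=\frac12\tr T$. When $x$ is omitted it is $0$. We have
\begin{equation}
\det T=1,\quad \|T\|\le e^{\pi(1+E)|\lambda|},\quad T=1+\pi\lambda A_0+O(\lambda^2),\quad
A_0:=\begin{pmatrix}0&1\\-E&0\end{pmatrix}. \label{3.2}
\end{equation}
An atom of $\nu$ of mass $-2\beta\ge0$ has transfer matrix
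$W_\beta=\left(\begin{smallmatrix}1&0\\ \beta\lambda&1\end{smallmatrix}\right)$.
Moving the starting point inside an atom conjugates $T$ by such a matrix. This changes neither $\Delta$, nor $T_{12}$, nor the values of $T_{11}$ at the zeros of $T_{12}$. These data are weakly continuous: the graphs parametrized by $\ell$ converge uniformly along subsequences, so the matrices $\mathcal H$ converge weakly and the transfer matrices converge locally uniformly.

From now on $E>0$. Unless stated otherwise, constants $C$ depend only on upper and lower bounds for $E$. A Herglotz function is a holomorphic function on $\C_+$ with nonnegative imaginary part.

\textbf{The quasimomentum and the divisor.} One has $(iY^*JY)'=\im\lambda\;Y^*\mathcal HY$. For $\lambda\in\C_+$ and $Y\ne0$ the increase over a period is strict. Otherwise $\mathcal HY=0$ and $Y$ is constant, contradicting $\int\mathcal H\,d\ell>0$. Hence $T$ has no eigenvalue of modulus one off $\R$. By (C) and (\ref{3.2}),
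\[
\Delta=\cos\pi\theta,\qquad \theta(0)=0,\qquad\theta'(0)=\sqrt E,\qquad h_0=0.
\]

For $n\neq0$ the \emph{gap} $G_n:=\{r\in\R:\re\theta(r)=n\}$ has ends $a_n,b_n$, with $a_n$ nearer to $0$. It is a point if $h_n=0$, a half-line if $n=n_\pm$, and empty beyond $n_\pm$. We call it \emph{open} if its length is positive. Let $G$ be the union of the open gaps; the components of $\R\setminus G$ are the \emph{bands}. We extend $\theta$ to $\C\setminus G$ by reflection and put $w(r):=\im\theta(r+i0)$.

The function $\Delta$ has $|n|$ zeros between $0$ and $G_n$. So (\ref{3.2}) and Jensen's formula give
\begin{equation}
|n|+w(r)\le C|r|\qquad (r\in G_n). \label{3.3}
\end{equation}
In particular $G$ avoids $(-r_0,r_0)$, where $r_0=1/C$. By Hurwitz's theorem the ends of the gaps are weakly continuous in $[-\infty,\infty]$, if empty gaps are placed at infinity.

For a choice of points $\xi_n$ in the open gaps, infinite ends being allowed, put
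\begin{equation}
R_\xi(\lambda):=\prod_n\frac{1-\lambda/\xi_n}{\sqrt{(1-\lambda/a_n)(1-\lambda/b_n)}}
=\exp\Big(\frac12\sum_n\int_{G_n}\frac{\lambda\sgn(\xi_n-r)}{r(r-\lambda)}\,dr\Big). \label{3.4}
\end{equation}
Then $\re R_\xi>0$ and $|R_\xi(i)|\le C$. Therefore
\begin{equation}
|R_\xi(\lambda)|\le C\frac{1+|\lambda|^2}{|\im\lambda|},\qquad\text{and also}\qquad
|\log R_\xi(\lambda)|\le C\quad(|\lambda|\le r_0/2). \label{3.5}
\end{equation}
Conversely, suppose a function has positive real part in $\C_+$, is real on the bands, imaginary inside the gaps, and equal to $1$ at $0$. Then it is some $R_\xi$. Indeed, $i$ times this function increases on each gap, and the function is determined by its boundary argument. For example, $\theta'/\sqrt E$ has the form (\ref{3.4}).

Now set
\[
N=\begin{pmatrix}P&R\\Q&-P\end{pmatrix}:=\frac{\sqrt E\,(T-\Delta)}{\sin\pi\theta},
\qquad \det N=E,\qquad N|_{\lambda=0}=A_0.
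\]
By the monotonicity above, the eigenvectors of $T$ for the eigenvalues $e^{\pm i\pi\theta}$ are $(1,m_\pm)^\top$ with $\pm\im m_\pm>0$ in $\C_+$. Hence $R=2i\sqrt E/(m_+-m_-)$ has positive real part, and $R=R_\mu$ for some $\mu$. The same argument applies after conjugating the system by the rotations through $\pm\pi/4$, which replace $R$ by $\frac12(R-Q)\mp P$. So for suitable $\xi',\xi''$,
\begin{equation}
|P|\le C(|R_{\xi'}|+|R_{\xi''}|). \label{3.6}
\end{equation}

The two banks of an open gap, glued at their ends, form a circle. If $\mu_n$ is interior to $G_n$, then $T(\mu_n)$ is triangular. Exactly one of the two points $p_n=\mu_n+i\varepsilon_n0$, $\varepsilon_n=\pm1$, then satisfies
\begin{equation}
T_{11}(\mu_n)=e^{i\pi\theta(p_n)},\qquad\text{equivalently}\qquad P(p_n)=i\sqrt E. \label{3.7}
\end{equation}
If $\mu_n$ is an end, put $p_n=\mu_n$. The family $(p_n)$ is the \emph{divisor} of $s$. Under weak convergence $\mu_n$ converges, and so does $\varepsilon_n$ when the limiting $\mu_n$ is interior.

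Suppose two states $s,\tilde s$ have the same $\theta$ and divisor. Then $T_{12}=\tilde T_{12}$. The zeros of this function are simple, and $T_{11}=\tilde T_{11}$ at each of them. The function $-T_{11}/T_{12}$ is Herglotz, by the monotonicity applied to the solution whose first component vanishes at the end of the period. Two meromorphic Herglotz functions with the same poles and residues differ by a real linear function. With (\ref{3.2}) this gives $\tilde T_{11}=T_{11}+\beta\lambda T_{12}$.

Comparing traces and determinants, we get $W_\beta\tilde T=TW_\beta$. After interchanging the states we may assume $\beta\le0$. Both sides are then transfer matrices of canonical systems, obtained by attaching an atom at an end of the period. By (A), $u-u(0)=\tilde u-\tilde u(0)$ and $\nu=\tilde\nu$ on $(0,2\pi)$. The means and total masses agree, so $s=\tilde s$.

\textbf{Trace identities.} For a smooth state $N_x=\frac\lambda2[A,N]$, and in particular
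\begin{equation}
R_x=\lambda(u_xR-P),\qquad P_x=\tfrac\lambda2(Q+eR). \label{3.8}
\end{equation}
Denote Taylor coefficients at $\lambda=0$ by subscripts. From $\det N=E$ we get $Q_1=ER_1$, and (\ref{3.8}) gives
\[
R_{1,x}=u_x,\quad 2P_{1,x}=e-E,\quad (R_2-\tfrac12R_1^2)_x=-P_1,\quad 2P_{2,x}=(e+E)R_1.
\]
Periodicity fixes the constants of integration. We obtain $P_1=v/2$ and
\begin{equation}
u=R_1+\frac H{2E},\qquad v=(R_1^2-2R_2)_x. \label{3.9}
\end{equation}
Variation of constants gives $\delta\theta=-\av{\tr N\delta(\lambda A)}/(2\sqrt E)$. Consequently
\begin{equation}
\delta\theta=\frac{\av{R_x\delta u_x+\lambda\rho R\,\delta\rho}}{\sqrt E},\qquad
\theta'=\frac{\av{eR-2u_xP-Q}}{2\sqrt E},\qquad \theta''(0)=\frac H{\sqrt E}. \label{3.10}
\end{equation}
By weak density, (\ref{3.9}) holds for all states in the sense of distributions. The last formula of (\ref{3.10}) also holds for all states.

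Define the periods of a function $F$, and the \emph{actions}, by
\begin{equation}
\Pi_n(F):=\frac1\pi\int_{G_n}\frac{\im F(r+i0)}{|r|^3}\,dr,\qquad I_n:=\Pi_n(\theta). \label{3.11}
\end{equation}
Thus $I_n>0$ exactly when $G_n$ is open. By (\ref{3.3}) and dominated convergence, each $I_n$ is weakly continuous.

Applying (B) to $T_{12}=R\sin\pi\theta/\sqrt E$ gives $\theta(i\eta)/(i\eta)\to\tau$. The function $\theta^2/\lambda$ is Herglotz, since its argument is bounded and has boundary values in $[0,\pi]$. The Herglotz representations of $\theta$ and $\theta^2/\lambda$ are therefore
\begin{equation}
\frac\theta\lambda=\tau+\frac1\pi\int_G\frac{w\,dr}{r(r-\lambda)},\qquad
\frac{\theta^2}{\lambda^2}=\tau^2+\frac2\pi\sum_n\int_{G_n}\frac{nw\,dr}{r^2(r-\lambda)}. \label{3.12}
\end{equation}
If $n_+$ or $n_-$ is finite, the comb lies in a quadrant. Then $\theta(i\eta)=O(\sqrt\eta)$ and $\tau=0$. Expanding (\ref{3.12}) at $\lambda=0$ completes the proof of the following statement.

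\begin{theorem}\label{T3.1}
A nonzero state is determined by $\theta$ and its divisor. If $\tau>0$, all gaps are bounded. The actions are weakly continuous, and
\begin{equation}
E=\tau^2+2\sum_{n\ne0}|n|I_n,\qquad H=2\sqrt E\sum_{n\ne0}\sgn(n)I_n. \label{3.13}
\end{equation}
\end{theorem}

\textbf{An estimate over the gaps.} We next show that $r^{-3}R_\xi$ is uniformly integrable over $G$. Let $s_j\to s$ in $\M$, all these states being nonzero. The bounds below may depend on the sequence, but not on $j$ or $\xi$. We omit the index $j$.

By (\ref{3.12}), $\int w\,r^{-2}dr=\pi(\sqrt E-\tau)$. So the nonnegative functions $w/r^2$ converge pointwise and their integrals converge; hence they converge in $L^1$. Since $\re\theta'>0$, the function $\im\theta$ increases along vertical lines. For $0\le\eta\le1$, $0<\delta<1$ and $|r|\ge\max(2Z,1/\delta)$, the Poisson formula yields
\[
\frac{\im\theta(r+i\eta)}{|r|}\le\frac{\im\theta(r+i\delta|r|)}{|r|}
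\le C\delta+\frac C\delta\int_{|r'|>Z}\frac{w(r')}{r'^2}\,dr'.
\]
Thus $\im\theta(r+i\eta)=o(|r|)$ uniformly.

The function $B:=R_\xi\sin\pi\theta$ is real and entire, because both factors change sign across the gaps and the product is bounded at their ends. Apply the maximum principle to $B(\lambda)(1-(\lambda-r)^2)$ in the disc $|\lambda-r|\le1$. On the boundary the second factor has modulus $2|\im\lambda|$, so (\ref{3.5}) gives
\begin{equation}
\log^+|B(r)|\le\epsilon(\Lambda)\Lambda\qquad\text{on }D_\Lambda:=\{\Lambda\le|r|\le2\Lambda\},\quad\Lambda\ge r_0. \label{3.14}
\end{equation}
Here $\epsilon$ is bounded, nonincreasing and tends to $0$ at infinity.

For $0<\alpha<\pi$ consider
\[
g_\alpha:=\frac B{\Delta-\cos\alpha}
=-\frac{R_\xi}2\Big(\cot\frac{\pi\theta+\alpha}2+\cot\frac{\pi\theta-\alpha}2\Big).
\]
Its argument is bounded and harmonic in $\C_+$, and has boundary values $0$ or $\pi$. So $g_\alpha$ is a meromorphic Herglotz function, and $|g_\alpha(i)|\le C$. Its measure $\sigma$ satisfies $\int(1+r^2)^{-1}d\sigma\le C$. Put $D_\Lambda^*:=\{\Lambda/2\le|r|\le4\Lambda\}$. The Herglotz representation gives
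\[
g_\alpha(r)=\int_{D^*_\Lambda}\frac{d\sigma(r')}{r'-r}+O(\Lambda)\qquad(r\in D_\Lambda).
\]
By Boole's identity, the set where the modulus of this integral exceeds $\eta$ has length $2\sigma(D^*_\Lambda)/\eta$. On $G\cap D_\Lambda$ we also have $|g_\alpha|\le e^{\epsilon(\Lambda)\Lambda}/(1-|\cos\alpha|)$, by (\ref{3.14}). Integrating the distribution function, we find
\[
\int_{G\cap D_\Lambda}|g_\alpha|\,dr\le C\Lambda^2+C\sigma(D^*_\Lambda)
\Big(\epsilon(\Lambda)\Lambda+\log\frac1{1-|\cos\alpha|}\Big).
\]
Divide by $\Lambda^3$ and sum over $\Lambda=2^k\Lambda_0$, $k\ge0$, using $\sum\sigma(D^*_\Lambda)\Lambda^{-2}\le C$. Then integrate in $\alpha$, using
\[
|R_\xi|=\frac{|B|}{\sqrt{\Delta^2-1}}=\frac1\pi\int_0^\pi|g_\alpha|\,d\alpha\qquad\text{inside the gaps}.
\]
This gives (\ref{3.15}) below.

Finally, a fixed bounded interval meets a bounded number of gaps, and their mutual distances are bounded below. On such an interval (\ref{3.4}) gives $|R_\xi|\le C(|r-a_k|^{-1/2}+|r-b_k|^{-1/2})$ for $r\in G_k$. Pointwise convergence therefore implies convergence in $L^1$, and we have proved the following lemma.

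\begin{lemma}\label{L3.2}
Let $s_j\to s$ be nonzero states converging in $\M$. Uniformly in $j$ and $\xi$, for $\Lambda_0\ge r_0$,
\begin{equation}
\int_{G,\ |r|\ge\Lambda_0}\frac{|R_\xi(r)|}{|r|^3}\,dr\le C\big(\Lambda_0^{-1}+\epsilon(\Lambda_0)\big), \label{3.15}
\end{equation}
where $\epsilon(\Lambda_0)\to0$ as $\Lambda_0\to\infty$. If $\xi^{(j)}_k\to\xi_k$ for each open gap of $s$, then
$r^{-3}\im R_{\xi^{(j)}}(r+i0)\to r^{-3}\im R_\xi(r+i0)$ in $L^1(\R)$. The same convergence holds for the functions $\lambda R_\xi/(1-\lambda/a_n)$ with $\xi_n=a_n$, provided $G_n$ is open for $s$.
\end{lemma}

\section{Polynomial Lax matrices and finite dimensional reductions}

Fix a set $S\subset\mathbb Z\setminus\{0\}$ with $K\ge1$ elements. Let $\mathcal B_S$ be the set of comb maps with $n_\pm=\pm\infty$, $\theta(0)=0$, and $h_n>0$ exactly for $n\in S$. It is parametrized continuously by $E:=\theta'(0)^2$ and the heights, so it is connected. For $\theta\in\mathcal B_S$ put
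\[
y:=\prod_{k\in S}\sqrt{(1-\lambda/a_k)(1-\lambda/b_k)},\qquad
V:=\{\lambda q/y:\ q\in\R[\lambda],\ \deg q<K\}.
\]
Let $F$ be holomorphic off $G$, real on the bands, and $O(\lambda)$ at infinity, with at most inverse square root singularities at the ends of the gaps. The residue theorem for $F/\lambda^3$ gives
\begin{equation}
\sum_{n\in S}\sgn(n)\Pi_n(F)=\tfrac12F''(0). \label{4.1}
\end{equation}

\textbf{Step i). The angles.} If $f\in V$ and $\Pi_k(f)=0$, then $q$ has a zero inside $G_k$. Hence the period map $V\to\R^S$ is bijective. Let $f_n\in V$ satisfy $\Pi_k(f_n)=\delta_{nk}$. On $G_k$ we have $\im(\theta f_n)=k\im f_n$, so (\ref{4.1}) with $F=\theta f_n$ gives $\sqrt Ef_n'(0)=|n|$. Therefore
\begin{equation}
f_n=\frac{|n|}{\sqrt E}\,\frac{\lambda R_\xi(\lambda)}{1-\lambda/a_n}\quad\text{for some $\xi$ with $\xi_n=a_n$},
\qquad \Pi_k(f_n)=\delta_{nk}. \label{4.2}
\end{equation}
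On the torus of divisors define
\begin{equation}
\varphi_n:=i\sum_k\int_{a_k}^{p_k}\frac{f_n\,d\lambda}{\lambda^3}
=-\sum_k\varepsilon_k\int_{a_k}^{\mu_k}\frac{\im f_n(r+i0)}{r^3}\,dr\pmod{2\pi}. \label{4.3}
\end{equation}
The circles are smooth ovals of the curve of $y$, on which $d\lambda/y$ is regular and nonzero. The Jacobian of $\varphi$ is a nonzero multiple of the Vandermonde determinant of the $\mu_k$. One turn around the $k$th circle changes $\varphi_n$ by $\pm2\pi\delta_{nk}$. So $\varphi$ is a one-sheeted covering, that is, a diffeomorphism onto $\T^S$. Every $f\in V$ equals $\sum\Pi_n(f)f_n$, whence
\begin{equation}
\sum_kif(p_k)\frac{d\mu_k}{\mu_k^3}=\sum_n\Pi_n(f)\,d\varphi_n. \label{4.4}
\end{equation}

\textbf{Step ii). The states.} To a divisor attach a real traceless matrix polynomial $L$ of degree $K$ by
\[
L_{12}=\prod_k\Big(1-\frac\lambda{\mu_k}\Big),\quad L_{11}(0)=0,\quad
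L_{11}(\mu_k)=i\sqrt E\,y(p_k),\quad L_{21}=-\frac{Ey^2+L_{11}^2}{L_{12}}.
\]
This gives exactly the real traceless $L$ of degree $K$ with $L(0)=A_0$, $\det L=Ey^2$, and one zero of $L_{12}$ in each open gap. Let $A$ be the leading coefficient of $L$ divided by its $(1,2)$ entry. Then
\begin{equation}
\rho^2:=\det A=E\prod_k\frac{\mu_k^2}{a_kb_k}>0. \label{4.5}
\end{equation}

The equation $L_x=\frac\lambda2[A,L]$ preserves the degree, the determinant and the value at $\lambda=0$. Real zeros of $L_{12}$ cannot leave the gaps, since $Ey^2=-L_{11}^2$ there. So the equation defines a smooth flow on the torus of divisors. With $R=L_{12}/y$, its $(1,2)$ entry gives $\mu_{k,x}=i\sqrt E\mu_k/R'(p_k)$ inside the gaps. The rational function $f_n/(\lambda^2R)$ is $O(\lambda^{-2})$ at infinity, so
\begin{equation}
\varphi_{n,x}=-\sqrt E\sum_k\res_{\mu_k}\frac{f_n}{\lambda^2R}=\sqrt Ef_n'(0)=|n|. \label{4.6}
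\end{equation}
By continuity this holds on the whole torus.

Thus $L$ and $A$ are $2\pi$-periodic, and the monodromy matrix $\tilde T$ of $Y_x=\frac\lambda2AY$ commutes with $L$. At first order in $\lambda$ this says $[\av A,A_0]=0$, so $\av A=A_0$. Hence $A$ is the matrix of a smooth state with energy $E$ and density (\ref{4.5}).

Let $\tilde\theta$ be the quasimomentum of this state. The matrix $L$ never vanishes, as $y^2$ has simple zeros. So $\tilde T-\tilde\Delta=gL$ with $g$ real and entire, and $1-\tilde\Delta^2=Eg^2y^2$. It follows that $\tilde\theta$ and $\theta$ have the same intervals as open gaps. Then $\tilde\theta'-\theta'=q/y$ with $\deg q\le K$, $q(0)=0$ and $\int_{G_k}q/y=0$ for all $k\in S$. This forces $q=0$. We conclude that $\tilde\theta=\theta$ and $N=L/y$, so the state has the prescribed divisor. By Theorem \ref{T3.1}, all states with quasimomentum in $\mathcal B_S$ arise in this way.

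\textbf{Step iii). The actions.} Let $E$ and the $2K$ ends vary freely. Define $\theta=\int_0^\lambda q/y$ by the conditions $\deg q\le K$, $q(0)=\sqrt E$ and $\int_{G_k}q/y=0$. Let $c_k$ be the constant value of $\re\theta$ on $G_k$. The set $\mathcal B_S$ is given by $c_k=k$.

Take a variation with $\delta E=0$ and $\delta c=0$. Then $y\,\delta\theta$ is entire, is $O(\lambda^{K+1})$, and has a double zero at $0$. So $\delta\theta\in\lambda V$. Writing the periods as contour integrals shows that $\delta I_k=\Pi_k(\delta\theta)$. If also $\delta I=0$, counting zeros gives $\delta\theta=0$. The ends then do not vary either, because $\theta$ has a nonzero square root term at each of them. Hence $(E,a,b)\mapsto(E,c,I)$ is a local diffeomorphism, and $(E,I)$ are local coordinates on $\mathcal B_S$.

Counting zeros again and using (\ref{4.1}), we find at fixed $E$ that
$\partial\theta/\partial I_n=\sgn(n)\lambda^2R_\xi/(1-\lambda/a_n)$ for some $\xi$. So
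\begin{equation}
|\partial\theta(\lambda)/\partial I_n|\le C\qquad(|\lambda|\le r_0/2), \label{4.7}
\end{equation}
with $C$ independent of $n$ and $S$.

By (\ref{3.13}) and (\ref{4.5}), the map $(E,I)$ sends $\mathcal B_S$ into the convex set
\begin{equation}
\Big\{I_k>0\ (k\in S),\quad 2\sum_{k\in S}|k|I_k<E\Big\}. \label{4.8}
\end{equation}
This map is proper. Indeed, if the images converge to a point of (\ref{4.8}), any weak limit of corresponding states has these actions and zero actions off $S$. It has $\tau>0$, hence bounded gaps, and its quasimomentum lies in $\mathcal B_S$. A proper local diffeomorphism from a connected manifold to a convex open set is bijective. So $(E,I)$ maps $\mathcal B_S$ diffeomorphically onto (\ref{4.8}).

\textbf{Step iv). The symplectic form and the flow.} Fix $\theta$. By (\ref{3.9}) and (\ref{4.5}), on the torus we have
\[
du(0)=\sum_k\frac{d\mu_k}{\mu_k^2},\qquad d\log\rho(0)=\sum_k\frac{d\mu_k}{\mu_k}.
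\]
The function $R_x/\sqrt E$ lies in $V$. So does $\lambda(\rho R)_x/(\rho\sqrt E)$, because $\rho R$ is independent of $x$ at $\lambda=\infty$. By (\ref{3.7}) and (\ref{3.8}), the values $if(p_k)$ for these two functions are $\mu_k$ and $\mu_k^2$. Hence (\ref{4.4}) gives
\begin{equation}
\frac{\partial u}{\partial\varphi_n}=\frac{\Pi_n(R_x)}{\sqrt E},\qquad
\frac{\partial\rho}{\partial\varphi_n}=\frac{\Pi_n(\lambda(\rho R)_x)}{\sqrt E}. \label{4.9}
\end{equation}
This holds at $x=0$, and so at every $x$ by (\ref{4.6}). Comparison with (\ref{2.2}) and (\ref{3.10}) shows that $\partial/\partial\varphi_n=X_{I_n}$.

Now fix $\tau$ and let the actions vary. The closed form $\Omega-\sum dI_n\wedge d\varphi_n$ is annihilated by all $\partial/\partial\varphi_n$, so it comes from the space of actions. The substitution $x\to-x$, $L_{11}\to-L_{11}$ preserves the Lax equation. Hence reflecting a state changes $\varphi$ to $-\varphi$, and the states with $\varphi=0$ are even. Since $\Omega$ vanishes on pairs of even variations, the closed form is zero.

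Finally, apply (\ref{4.1}) to (\ref{4.9}) and use (\ref{3.9}):
\[
2\sqrt E\sum_n\sgn(n)\frac{\partial(u,\rho)}{\partial\varphi_n}
=\big(2u_xR_1-v,\ 2(\rho R_1)_x\big)=X_H-\frac HE(u_x,\rho_x).
\]
Together with (\ref{4.6}) this determines the frequencies. The results of this section are collected in the next theorem.

\begin{theorem}\label{T4.1}
Let $\M_{S,\tau}$ be the set of states with given $\tau>0$ whose open gaps are indexed by $S$. It is a $2K$-dimensional symplectic manifold of smooth states, invariant under (\ref{2.3}). The map $(I,\varphi)$ is a diffeomorphism of it onto $(0,\infty)^S\times\T^S$, and $\Omega=\sum dI_n\wedge d\varphi_n$. Translation acts by $\varphi_{n,x}=|n|$, reflection by $\varphi\to-\varphi$, and the flow by
\begin{equation}
\dot\varphi_n=\omega_n:=2\sqrt E\,\sgn n+\frac{|n|H}E. \label{4.10}
\end{equation}
\end{theorem}

For $S=\emptyset$ we have $\theta=\tau\lambda$, and $\M_{S,\tau}$ is the single state $u=0$, $\rho=\tau$.

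\section{Limiting scheme and complete integrability}

\textbf{Step i). The actions determine the spectrum.} Let two states have the same $E>0$ and the same actions, and let $\theta,\tilde\theta$ be their quasimomenta. Put $S_j:=\{n:|n|\le j,\ I_n>0\}$. Let $\theta_j\in\mathcal B_{S_j}$ have energy $E$ and heights $\min(h_n,j)$, where $h_{n_\pm}:=\infty$. Define $\tilde\theta_j$ likewise.

Since $\cosh\pi h_n=\sup_{G_n}|\Delta|$, the height of a gap converges under weak convergence when the limiting gap is bounded. It tends to infinity when the limiting gap is a half-line. So every weak limit of states with quasimomenta $\theta_j$ has the comb of $\theta$, and $\theta_j\to\theta$. The actions of $\theta_j$ converge to $I$ in $\ell^1$, by Theorem \ref{T3.1} and the bound $2\sum|n|I_n\le E$. The same is true for $\tilde\theta_j$. Integrating (\ref{4.7}) along a segment in (\ref{4.8}) gives $\theta_j-\tilde\theta_j\to0$ near $\lambda=0$. Hence $\theta=\tilde\theta$.

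\textbf{Step ii). Approximation.} Let $\tau\ge0$ and $I_n\ge0$ be given, with $0<E:=\tau^2+2\sum|n|I_n<\infty$. For $j\geq2$ take $\theta^{(j)}\in\mathcal B_{S_j}$ with energy $E$ and actions $(1-1/j)I_n$, $n\in S_j$. Then $\tau_j\to\tau$. By Theorem \ref{T3.1}, every weak limit of corresponding states has the given $\tau$ and $I$, so the convergence takes place in $\M$.

If $(\tau,I)$ come from a state $s$, choose divisors for $\theta^{(j)}$ which converge to the divisor of $s$. The resulting states converge to $s$, by Step i) and Theorem \ref{T3.1}. This proves the following.

\begin{theorem}\label{T5.1}
The map $\theta\mapsto(\tau,I)$ is a bijection from the quasimomenta of nonzero states onto the nonzero pairs with $\tau\ge0$, $I_n\ge0$ and $\sum|n|I_n<\infty$. The union of the manifolds $\M_{S,\tau}$ is dense in $\M$.
\end{theorem}

\textbf{Step iii). The angles of an arbitrary state.} Let $I_n(s)>0$. Take the approximating sequence of Step ii), and a subsequence along which all the points $\xi_k$ in (\ref{4.2}) converge. By Lemma \ref{L3.2}, the limit is a function $f_n$ satisfying (\ref{4.2}) for $s$.

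This function is unique. Let $\tilde f_n$ be another one, and put $F:=(f_n-\tilde f_n)/\lambda^3$. It has at most a simple pole at $0$, say with residue $c$. Let $g:=\pi^{-1}\im F(r+i0)$ on $G$ and $g:=0$ elsewhere. By (\ref{3.15}), $g$ is integrable, and its integral over each gap is zero. The function
\[
F(\lambda)-\frac c\lambda-\int\frac{g(r)\,dr}{r-\lambda}
\]
is entire. By (\ref{3.5}) it is $O(1/|\im\lambda|)$ for large $|\lambda|$. Multiplying by $\lambda^2-\Lambda^2$ and using the maximum principle in $|\lambda|\le\Lambda$ shows that it vanishes. Since $F(i\eta)=O(\eta^{-2})$, we also get $c=\int g=0$.

The function $\Psi(r):=\int_{-\infty}^rg$ is continuous and vanishes on the bands and at $\pm\infty$. Its Poisson extension has normal derivative $\pi^{-1}\re F=0$ inside the gaps. By Hopf's lemma, $\Psi$ has no positive maximum and no negative minimum. So $g=0$ and $F=0$.

We now define $\varphi_n(s)$ by the series (\ref{4.3}), which converges absolutely by (\ref{3.15}). If $s_j\to s$ in $\M$, then compactness of the $\xi_k$, uniqueness and Lemma \ref{L3.2} show that $r^{-3}\im f_n$ converges in $L^1$. The points $\mu_k$ converge, and so do the signs $\varepsilon_k$ when the limiting $\mu_k$ is interior. When it is an end, the $k$th term of (\ref{4.3}) equals $0$ or $\pm\pi$, and its sign does not matter modulo $2\pi$. Hence $\varphi_n$ is continuous on $\{I_n>0\}$.

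Put $z_n:=\sqrt{2I_n}\,e^{i\varphi_n}$, with $z_n:=0$ if $I_n=0$ or $E=0$, and
\[
\Phi:=(\tau,z):\ \M\to[0,\infty)\times\mathfrak h.
\]
Each $z_n$ is continuous, and so is $\|z\|^2=E-\tau^2$. Therefore $\Phi$ is continuous. By density, translation by $x$ multiplies $z_n$ by $e^{i|n|x}$, and reflection conjugates $z_n$.

\textbf{Step iv). Surjectivity.} Suppose $\Phi(s_j)$ converges. Then $E(s_j)$ converges, so a subsequence has a weak limit $s$. The actions of $s$ are the limits of the actions. Since $z(s_j)$ converges in norm, (\ref{3.13}) gives $\tau(s)=\lim\tau(s_j)$. So the subsequence converges in $\M$, and $\Phi$ is a closed map. By Theorem \ref{T4.1}, its image contains all pairs with $\tau>0$ and $z$ finitely supported. Hence $\Phi$ is onto.

\textbf{Step v). Injectivity.} For $0<\kappa\le r_0/2$ consider the weakly continuous function
\[
F_\kappa(s):=\log R(0,\kappa)-\kappa R_1(0).
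\]
The linear term is subtracted so that the derivatives of $F_\kappa$ fall within the scope of (\ref{3.15}). On a torus of Section 4,
\[
dF_\kappa=\sum_k\frac{\kappa^2\,d\mu_k}{\mu_k^2(\mu_k-\kappa)}.
\]
By (\ref{3.7}), this is the left side of (\ref{4.4}) for
\[
f(\lambda)=-\frac{\kappa^2}{\sqrt E}\,\frac\lambda{\lambda-\kappa}
\Big(P(\lambda)-\frac{P(\kappa)}{R(\kappa)}R(\lambda)\Big)\in V.
\]
Using (\ref{3.5}) and (\ref{3.6}), we obtain
\begin{equation}
\Big|\frac{\partial F_\kappa}{\partial\varphi_n}\Big|\le
C\int_{G_n}\frac{|R_\mu|+|R_{\xi'}|+|R_{\xi''}|}{|r|^3}\,dr, \label{5.1}
\end{equation}
where $\mu,\xi',\xi''$ depend on the point of the torus but not on $n$.

Let $\Phi(s)=\Phi(\tilde s)\neq0$. By Step i) the two states have the same quasimomentum. By Step ii) there are states $s_j\to s$ and $\tilde s_j\to\tilde s$ with a common quasimomentum $\theta^{(j)}$. Let $d_{n,j}\le\pi$ be the distance between $\varphi_n(s_j)$ and $\varphi_n(\tilde s_j)$, for $n\in S_j$. By Step iii), $d_{n,j}\to0$ for each fixed $n$.

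Integrate (\ref{5.1}) along a shortest segment from $s_j$ to $\tilde s_j$ in the angle variables. By (\ref{3.3}) and (\ref{3.15}),
\[
|F_\kappa(s_j)-F_\kappa(\tilde s_j)|\le C\max_{|n|\le n_0}d_{n,j}+\epsilon'(n_0),
\]
where $\epsilon'$ is independent of $j$ and tends to $0$ as $n_0\to\infty$. Hence $F_\kappa(s)=F_\kappa(\tilde s)$.

By analytic continuation, $\log R(0,\lambda)-\log\tilde R(0,\lambda)=c\lambda$ in $\C_+$ for a real $c$. The left side has bounded imaginary part, so $c=0$. The translates of $s$ and $\tilde s$ also have equal images under $\Phi$. So $R(x,\cdot)=\tilde R(x,\cdot)$ for all $x$, and (\ref{3.9}) gives $s=\tilde s$. Thus $\Phi$ is a continuous closed bijection, that is, a homeomorphism.

\textbf{Step vi). The flows.} The rotations $z_n\mapsto e^{i\omega_nt}z_n$, with $\omega_n$ from (\ref{4.10}), define a continuous flow on $\M$. On each $\M_{S,\tau}$ it solves (\ref{2.3}), so it transports graphs by (\ref{2.4}). Weak convergence of states implies convergence of their graphs and of $E,H$. By density, this flow is therefore the conservative flow on all of $\M$.

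Next rotate a single coordinate, $z_n\mapsto e^{i\alpha}z_n$. By Lemma \ref{L3.2}, the quantities $\Pi_n(R(x,\cdot))$ converge boundedly along the approximating sequences. Passing to the limit in (\ref{4.9}) gives, for every nonzero state,
\begin{equation}
\partial_\alpha u=E^{-1/2}\,\partial_x\Pi_n(R) \label{5.2}
\end{equation}
in the sense of distributions. At a smooth state with $G_n$ bounded, (\ref{3.10}) shows that the right side is $-\partial^{-1}\delta I_n/\delta u$. So (\ref{5.2}) is Hamilton's equation for $I_n$.

Finally, write $\theta=\sum_{k\ge1}\gamma_k\lambda^k$, so that $\gamma_1=\sqrt E$ and $\gamma_2=H/(2\sqrt E)$. On $M$, (\ref{3.10}) and the equation $N_x=\frac\lambda2[A,N]$ give
\[
\operatorname{grad}\theta=-E^{-1/2}R_{xx},\qquad \partial^3R=\lambda(u_{xx}\partial+\partial u_{xx})R.
\]
This is the gradient recursion for the Hamiltonian pair of \cite{HZ,BPGG}. Thus the $\gamma_k$ form the hierarchy of conservation laws which starts from $E$ and $H$. By Theorem \ref{T5.1}, fixing all $\gamma_k$ is the same as fixing $\tau$ and all $|z_n|$. We have arrived at our main result.

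\begin{theorem}\label{T5.2}
The map $\Phi=(\tau,z)$ is a homeomorphism of $\M$ onto $[0,\infty)\times\mathfrak h$. In particular, $z$ is a homeomorphism of the phase space $\M_0$ of (\ref{1.2}) onto $\mathfrak h$. It has the following properties.
\begin{enumerate}
\item[(a)] $E=\tau^2+\sum|n||z_n|^2$ and $H=\sqrt E\sum\sgn(n)|z_n|^2$.
\item[(b)] The conservative flow of (\ref{2.3}), and so that of (\ref{1.2}), preserves $\tau$ and acts by $z_n(t)=e^{i\omega_nt}z_n(0)$, with the frequencies (\ref{4.10}). Translation by $x$ acts by $z_n\mapsto e^{i|n|x}z_n$, and reflection by $z_n\mapsto\bar z_n$.
\item[(c)] The coordinates are canonical in the following sense. On each manifold $\M_{S,\tau}$ they are smooth and $\Omega=\sum d\re z_n\wedge d\im z_n$. The union of these manifolds is dense. At every nonzero state, the rotation of $z_n$ satisfies Hamilton's equation (\ref{5.2}) for $I_n=\frac12|z_n|^2$.
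\item[(d)] The hierarchy $(\gamma_k)$ is complete: its common level sets are exactly the compact tori on which $\tau$ and all $|z_n|$ are constant.
\end{enumerate}
\end{theorem}

We make no claim that $\Phi$ is differentiable outside the manifolds $\M_{S,\tau}$. The frequencies in (b) are combinations of two basic ones, in agreement with the description of single trajectories in \cite{Le,Wu}.

The theorem has several immediate consequences. For every finite $S$, the conditions $z_n=0$, $n\notin S$, define an invariant subset of $\M_0$ homeomorphic to $\R^{2|S|}$. So (\ref{1.2}) itself has periodic reductions of every even dimension, with linear dynamics.

The numbers $\omega_n/|n|=2\sqrt E/n+H/E$ are pairwise distinct. Hence the nonconstant conservative traveling waves are exactly the states with one nonzero $z_n$. Each of them is orbitally stable in $\M$, because the distance from $\Phi(s)$ to the corresponding circle is conserved.

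Lastly, (a) gives the sharp bound $|H|\le\sqrt E\,(E-\tau^2)$. For a nonconstant state, equality holds exactly when the only nonzero coordinate is $z_1$ or $z_{-1}$. As a check of the constants, take the cycloid
\[
x=\phi-\sin\phi,\qquad u=\sqrt E\,\big(\tfrac12+\cos\phi\big).
\]
Here $\av u=0$ and $u_x^2dx=E(1+\cos\phi)\,d\phi$, and direct integration gives $H=E^{3/2}$.

\end{document}
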